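\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lm}{\mathrm{lm}}
\newcommand{\lt}{\mathrm{lt}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\NF}{\mathrm{NF}}
\newcommand{\Auto}{\mathrm{Autoreduce}}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof}\ \ }{\hfill$\Box$\par\medskip}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}
\title{\bf Involutive Bases by a Single Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gerdt and Blinkov proved that, for a continuous involutive division, an
involutively autoreduced polynomial set whose non-multiplicative
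prolongations reduce to zero is an involutive basis, and hence a Gr\"obner
basis. If the division is also constructive and noetherian, such a basis can
be computed for any ideal. We derive these results from one lemma with a proof
of a few lines: in a suitable ordering, the first monomial multiple of a
generator that does not reduce to zero is a non-multiplicative prolongation.
No separate theory of involutive monomial sets is needed, and neither is
Buchberger's theorem on S-polynomials. Partial involutivity and the chain
criterion are included. An example shows that the completion may fail to
terminate without constructivity.
\end{abstract}

\section{Introduction}
\noindent
A Gr\"obner basis can be reached in two ways. Buchberger's
method~\cite{Buch65,BWK93} reduces the S-polynomials of pairs of generators.
The involutive method allows each generator to be multiplied only by certain
variables in a reduction, and reduces its products with the remaining
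variables. It comes from the work of Janet~\cite{Janet}, Thomas~\cite{Thomas}
and Pommaret~\cite{Pommaret} on differential equations, and was brought to
commutative algebra by Zharkov and Blinkov~\cite{ZB}.

Gerdt and Blinkov~\cite{GB} gave axioms for such a choice of variables, which
they called an involutive division. Their main theorem has three parts. First,
for a continuous division, involutivity can be tested on the
non-multiplicative prolongations alone (Theorem~6.5 in~\cite{GB}). Second, an
involutive basis is a Gr\"obner basis, and its involutive and conventional
normal forms agree (Theorem~7.1 and Corollary~7.2). Third, if the division is
also constructive and noetherian, then an involutive basis of any ideal is
obtained by reducing prolongations finitely many times (Theorem~4.14 and
Sect.8).

The proof in~\cite{GB} treats monomials first and polynomials afterwards. Its
basic tool is a sequence of generators, built one prolongation at a time,
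which stops by continuity. Such a sequence is constructed for monomial
involutivity, again for monomial completion, and once more for polynomial
involutivity, where it is nested in a second iteration over the lower terms.
The later proofs for general continuous divisions known to us, those of
Seiler~\cite[Sects.6,7]{Seiler1} and Evans~\cite[Sect.4.3]{Evans}, also work
with these sequences. A shorter argument, by a least counterexample, is known
for marked bases over Pommaret division~\cite{ABRS}; see~\cite{CMR} for a
wider framework. It compares multipliers lexicographically, and the involutive
cones are assumed from the start to cover the monomial ideal.

Below we make a least counterexample do the work for every continuous
division, with no covering assumption. The ordering that permits this is not
new. It is Schreyer's ordering~\cite{Schreyer}, with the generators numbered
along the graph of Plesken and Robertz~\cite{PR} and
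Seiler~\cite[Lemma~5.5]{Seiler2}. These authors use it for the syzygies of a
basis already known to be involutive. An ordering of the generators also
underlies Apel's version of the theory~\cite{Apel}. Our observation is that the
ordering is available for any set with disjoint involutive cones, and that it
locates the first failure of involutivity. One lemma therefore serves both for
the test and for the incomplete sets met during a computation.

After the definitions (Sects.2,3) and a remark from linear algebra (Sect.4),
we prove the lemma and the first part of the theorem (Sect.5). The second part
is then immediate (Sect.6). The third part and the chain criterion are proved
in Sect.7, where we also say how our completion loop differs from the program
printed in~\cite{GB}. No result of~\cite{GB} is used.

\section{Preliminaries}
\noindent
Throughout, $K$ is an arbitrary field and $\R=K[x_1,\ldots,x_n]$. Our notation
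is as follows.

\medskip
\noindent
\begin{tabular}{@{\hspace{0.5cm}}lp{10.2cm}}
$\M$ & the set of monomials in $\R$;\\
$U,V$ & finite subsets of $\M$;\\
$F,G,H$ & finite sets of nonzero polynomials;\\
$\Id(F)$ & the ideal generated by $F$;\\
$C(U)$ & the cone of $U$, that is, $\bigcup_{u\in U}u\M$;\\
$\prec$ & an admissible ordering, that is, a well-ordering of $\M$
 preserved by multiplication;\\
$\infty$ & a symbol higher than every monomial;\\
$\lm(f),\lt(f)$ & the leading monomial and the leading term of $f$;\\
$\lm(F)$ & the set of leading monomials of $F$.
\end{tabular}

\medskip
\noindent
A proper divisor of a monomial is lower than that monomial. The only theorem
we quote is Dickson's lemma~\cite{BWK93}: there is no infinite strictly
increasing chain of cones $C(U_1)\subset C(U_2)\subset\cdots$.

The conventional autoreduction $G=\Auto(F)$ replaces $g$ by
$g-(\lt(g)/\lt(f))f$, discarding zeros, as long as $\lm(f)\,|\,\lm(g)$ for
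two distinct elements $f,g$. It stops because $\prec$ is a well-ordering. We
have $\Id(G)=\Id(F)$ and $C(\lm(G))\supseteq C(\lm(F))$, and the leading
monomial of one element of $G$ never divides that of another.

\section{Involutive Divisions}
\noindent
The next three definitions are those of~\cite{GB}.

\begin{definition}\label{division}
{\em An {\em involutive division} $L$ assigns to each $U$ and each $u\in U$ a
set of {\em multiplicative} variables. Let $L(u,U)$ be the monoid they
generate, and call $uL(u,U)$ the {\em involutive cone} of $u$. For $u,v\in U$
it is required that:
\begin{enumerate}
\item[(a)] if the involutive cones of $u$ and $v$ meet, then one of $u,v$ lies
 in the involutive cone of the other;
\item[(b)] if $v\in uL(u,U)$, then $L(v,U)\subseteq L(u,U)$;
\item[(c)] if $u\in V\subseteq U$, then $L(u,U)\subseteq L(u,V)$.
\end{enumerate}
The union of the involutive cones is denoted by $C_L(U)$. If the variable $x$
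is not multiplicative for $u$, then $xu$ is a {\em non-multiplicative
prolongation} of $U$.}
\end{definition}

\begin{definition}
{\em The set $U$ is {\em $L$-autoreduced} if none of its elements lies in the
involutive cone of another. By (a), its involutive cones are then pairwise
disjoint.}
\end{definition}

\begin{definition}\label{properties}
{\em For $u,v\in U$ write $u\to v$ if $xu\in vL(v,U)$ for some variable $x$
that is not multiplicative for $u$. The division $L$ is
\begin{enumerate}
\item[(i)] {\em continuous} if, for every $U$, these arrows form no directed
 cycle;
\item[(ii)] {\em noetherian} if every $U$ has a {\em completion}, that is, a
 finite set $\tilde U\supseteq U$ with $C_L(\tilde U)=C(U)$;
\item[(iii)] {\em constructive} if it is continuous and the following holds
 for every $U$. Let $w\notin C_L(U)$ be a non-multiplicative prolongation of
 $U$, and let all non-multiplicative prolongations of $U$ that properly
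 divide $w$ lie in $C_L(U)$. Then $w\notin vL(v,U\cup\{v\})$ for all
 $v\in C_L(U)$.
\end{enumerate}}
\end{definition}

For {\em Thomas division}, $x_i$ is non-multiplicative for $u\in U$ when some
$v\in U$ has a higher degree in $x_i$ than $u$. For {\em Janet division}, this
$v$ must also have the same degrees as $u$ in $x_1,\ldots,x_{i-1}$. The
following classical facts are needed only for the application to these two
divisions in Corollary~\ref{cor_JT}.

\begin{proposition}\label{JT}
Thomas and Janet divisions are involutive and continuous. For both, every $U$
is $L$-autoreduced and its non-multiplicative prolongations divide $\lcm(U)$.
\end{proposition}

\begin{proof}
Condition (c) and the assertion on $\lcm(U)$ are clear from the definitions.
Let $u\neq v$ be in $U$, and suppose that a multiple of $u$ lies in $vL(v,U)$.
Let $x_i$ be the first variable in which the degrees of $u$ and $v$ differ. If
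$v$ had the lower degree, then $x_i$ would be non-multiplicative for $v$, and
$vL(v,U)$ would contain no multiple of $u$. So $v$ is lexicographically higher
than $u$. This excludes cycles of arrows. By symmetry it also excludes a
common element of two involutive cones, which gives (a) and (b).
\end{proof}

\section{Involutive Reduction}

\begin{definition}
{\em A {\em product} of $F$ is a polynomial $uf$ with $u\in\M$ and $f\in F$.
It is {\em multiplicative} if $u\in L(\lm(f),\lm(F))$. It is a {\em
non-multiplicative prolongation} if $u$ is a variable outside this monoid. Let
$S_F$ be the $K$-span of the multiplicative products, and $N_F$ the $K$-span
of the monomials outside $C_L(\lm(F))$.}
\end{definition}

A reduction step cancels a term of a polynomial against the leading term of a
scalar multiple of a product. It replaces that term by lower ones, so every
sequence of steps is finite. A result of reducing $p$ as far as possible is
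denoted by $\NF(p,F)$, or by $\NF_L(p,F)$ if only multiplicative products are
allowed.

\begin{definition}
{\em The set $F$ is {\em head-autoreduced} if its elements have distinct
leading monomials and $\lm(F)$ is $L$-autoreduced. It is {\em $L$-autoreduced}
if, in addition, $f-\lt(f)\in N_F$ for all $f\in F$.}
\end{definition}

\begin{proposition}\label{linear}
Let $F$ be head-autoreduced.
\begin{enumerate}
\item[{\rm (i)}] A nonzero $p\in S_F$ is a linear combination of
 multiplicative products with leading monomials $\preceq\lm(p)$, and
 $\lm(p)\in C_L(\lm(F))$.
\item[{\rm (ii)}] $\R=S_F\oplus N_F$, and $\NF_L(p,F)$ is the component of $p$
 in $N_F$. In particular, $\NF_L(p,F)=0$ if and only if $p\in S_F$.
\end{enumerate}
\end{proposition}

\begin{proof}
The involutive cones are disjoint, so the multiplicative products have
distinct leading monomials. In a linear combination the highest of them cannot
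cancel. This gives (i) and $S_F\cap N_F=0$. Any $h=\NF_L(p,F)$ satisfies
$h\in N_F$ and $p-h\in S_F$, which gives (ii).
\end{proof}

\section{Involutivity Conditions}

\begin{definition}
{\em Let $w\in\M\cup\{\infty\}$. A head-autoreduced set $F$ is {\em involutive
below $w$} if $\NF_L(uf,F)=0$ for all products with $\lm(uf)\prec w$. For
$w=\infty$ it is called {\em involutive}. An involutive $L$-autoreduced set
$F$ is an {\em involutive basis} of $\Id(F)$.}
\end{definition}

Continuity enters the whole theory through the following lemma only.

\begin{lemma}\label{descent}
Let $L$ be continuous and $F$ head-autoreduced. If there are products outside
$S_F$, then the lowest of their leading monomials is attained by a
non-multiplicative prolongation outside $S_F$.
\end{lemma}

\begin{proof}
Since the arrows form no cycle, we can number $F=\{f_1,\ldots,f_m\}$ so that
$\lm(f_i)\to\lm(f_j)$ implies $j<i$. Order the products $uf_i$, regarded as
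pairs $(u,i)$, by their leading monomials, and break ties by $i$. This is a
well-ordering, and multiplication by a monomial preserves it.

Let $uf_i$ be the first product outside $S_F$. It is not multiplicative, so
$u$ contains a variable $x$ that is non-multiplicative for $\lm(f_i)$. Suppose
that $xf_i\in S_F$. By Proposition~\ref{linear}(i), $xf_i$ is a linear
combination of multiplicative products $vf_j$ with
$\lm(vf_j)\preceq\lm(xf_i)$. Each of them precedes $xf_i$, because equality of
the leading monomials gives $\lm(f_i)\to\lm(f_j)$. Multiplying by $u/x$, we
express $uf_i$ as a linear combination of earlier products. These lie in
$S_F$, a contradiction. Hence $xf_i\notin S_F$, and $u=x$ by minimality.
\end{proof}

\begin{theorem}\label{local}
Let $L$ be continuous, $F$ head-autoreduced and $w\in\M\cup\{\infty\}$. Then
$F$ is involutive below $w$ if and only if $\NF_L(xf,F)=0$ for all
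non-multiplicative prolongations $xf$ with $\lm(xf)\prec w$.
\end{theorem}

\begin{proof}
Prolongations are products, so the condition is necessary. It is sufficient by
Lemma~\ref{descent} and Proposition~\ref{linear}(ii).
\end{proof}

The case $w=\infty$ is Theorem~6.5 of~\cite{GB}, and the case $w\in\M$ is
Corollary~6.7 there.

\section{Involutive Bases as Gr\"obner Bases}

\begin{theorem}\label{groebner}
Let $L$ be any involutive division, and let $F$ be involutive below $w$.
\begin{enumerate}
\item[{\rm (i)}] Every $v\in C(\lm(F))$ with $v\prec w$ lies in $C_L(\lm(F))$.
\item[{\rm (ii)}] If $\lm(p)\prec w$, then $\NF(p,F)=\NF_L(p,F)$, whichever
 reduction steps are chosen.
\item[{\rm (iii)}] If $w=\infty$, then $\Id(F)=S_F$ and $F$ is a Gr\"obner
 basis, that is, $\lm(p)\in C(\lm(F))$ for every nonzero $p\in\Id(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The monomial $v$ is the leading monomial of a product, and this product
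lies in $S_F$. Apply Proposition~\ref{linear}(i).

(ii) A reduction of $p$ to $h=\NF(p,F)$ uses only products with leading
monomials $\prec w$. Thus $p-h\in S_F$, while $h\in N_F$. Apply
Proposition~\ref{linear}(ii).

(iii) The products span $\Id(F)$, so $\Id(F)=S_F$. Apply
Proposition~\ref{linear}(i).
\end{proof}

\section{Completion Algorithm}
\noindent
We begin with the involutive form of Buchberger's chain
criterion~\cite{Buch79}, which is Theorem~8.1 of~\cite{GB} with one hypothesis
omitted. Sharper criteria are given in~\cite{AH}. The criterion saves
reductions, and the proof of Theorem~\ref{algorithm} does not depend on it.

\begin{theorem}\label{chain}
Let $xg$ be a non-multiplicative prolongation of $F$, and let $F$ be
involutive below $w=\lm(xg)$. Suppose that $f,f_0,g_0\in F$ are such that $w$
lies in the involutive cone of $\lm(f)$ and
\begin{gather*}
\lm(f_0)\,|\,\lm(f),\qquad \lm(g_0)\,|\,\lm(g),\qquad
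\lcm(\lm(f_0),\lm(g_0))\prec w,\\
\NF_L\bigl((\lt(f)/\lt(f_0))f_0,\,F\bigr)=0 .
\end{gather*}
Then $\NF_L(xg,F)=0$.
\end{theorem}

\begin{proof}
For $p\in F$ and a multiple $v$ of $\lm(p)$, put $p[v]=(v/\lt(p))\,p$. Let
$p,q\in F$ be such that $v=\lcm(\lm(p),\lm(q))$ properly divides $w$. Then
$p[v]$ and $q[v]$ lie in $S_F$ and have the same leading term. By
Proposition~\ref{linear}(i), their difference is a linear combination of
products with leading monomials $\prec v$. Multiplication by $w/v$ turns these
into products with leading monomials $\prec w$, so $p[w]-q[w]\in S_F$.

The pairs $(g,g_0)$ and $(g_0,f_0)$ give $g[w]-f_0[w]\in S_F$. If $\lm(f)=w$,
then $f_0[w]\in S_F$ by the last hypothesis. Otherwise the pair $(f_0,f)$
gives the same conclusion, since $f[w]\in S_F$. Hence $g[w]\in S_F$, and $xg$
is a scalar multiple of $g[w]$.
\end{proof}

The algorithm follows the normal selection strategy of~\cite{GB}. If the
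prolongations are examined in increasing order until one fails to reduce to
zero, then Theorem~\ref{local} supplies the partial involutivity that
Theorem~\ref{chain} requires.

\begin{tabbing}
\hspace{1cm}\=\hspace{0.6cm}\=\hspace{0.6cm}\=\kill
\>Algorithm {\bf Completion:}\\[0.15cm]
\>{\bf Input:} a finite set $F$ of nonzero polynomials\\
\>{\bf Output:} an involutive basis $H$ of $\Id(F)$\\
\>{\bf begin}\\
\>\>$G:=\Auto(F)$\\
\>\>{\bf while} $\NF_L(xg,G)\neq0$ for a non-multiplicative prolongation $xg$
 {\bf do}\\
\>\>\>{\bf choose} one for which $w=\lm(xg)$ is lowest\\
\>\>\>$h:=\NF_L(xg,G)$\\
\>\>\>{\bf if} $\lm(h)\prec w$ {\bf then} $G:=\Auto(G\cup\{h\})$\\
\>\>\>{\bf else} $G:=G\cup\{h\}$\\
\>\>{\bf end}\\
\>\>$H:=\{\,u-\NF_L(u,G)\ |\ u\in\lm(G)\,\}$\\
\>{\bf end}
\end{tabbing}

\begin{theorem}\label{algorithm}
Let $L$ be constructive and noetherian. For any $F$ and any admissible
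ordering, algorithm {\bf Completion} terminates and returns an involutive
basis of $\Id(F)$.
\end{theorem}

\begin{proof}
The ideal $\Id(G)$ never changes. Put $U=\lm(G)$. We first show that the
elements of $G$ always have distinct leading monomials, and that every
$u\in U$ has the property
\begin{equation}\label{invariant}
U\subseteq V\subseteq C(U),\quad v\in V,\quad u\in vL(v,V)
\quad\Longrightarrow\quad v=u .
\end{equation}
With $V=U$ this says that $G$ is head-autoreduced. Both assertions hold after
a call of $\Auto$, when no element of $U$ has a proper divisor in $C(U)$.

Consider a pass through the loop at whose start they hold. By the choice of
$w$ and Theorem~\ref{local}, $G$ is involutive below $w$. So
Theorem~\ref{groebner}(i) gives
\begin{equation}\label{below}
v\in C(U),\quad v\prec w\quad\Longrightarrow\quad v\in C_L(U).
\end{equation}
We have $\lm(h)\notin C_L(U)$, and there are two cases.
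\begin{enumerate}
\item[(i)] $\lm(h)\prec w$. By~(\ref{below}), $\lm(h)\notin C(U)$. The cone
 $C(U)$ grows strictly, and the pass ends with a call of $\Auto$.
\item[(ii)] $\lm(h)=w$. Then~(\ref{invariant}) holds also for $u=w$. Indeed,
 if $v\neq w$ there, then $v\in C_L(U)$ by~(\ref{below}), and
 $w\in vL(v,U\cup\{v\})$ by condition (c). This contradicts
 Definition~\ref{properties}(iii), whose premise holds by~(\ref{below}). The
 pass adds the new element $w$ to $U$ and leaves $C(U)$ unchanged, so both
 assertions persist.
\end{enumerate}

{\em Termination.} By Dickson's lemma, case (i) occurs finitely often. Let
$U_0$ be the value of $U$ after its last occurrence, or the initial value if
there is none. Let $\tilde U$ be a completion of $U_0$. If
$U\subseteq\tilde U$ at the start of a later pass, then
$w\in C(U)=C_L(\tilde U)$, and~(\ref{invariant}) with $u=w$ and $V=\tilde U$
gives $w\in\tilde U$. Thus $U$ grows strictly inside the finite set
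$\tilde U$, and the loop stops.

{\em Correctness.} At the exit $G$ is involutive by Theorem~\ref{local}, so
$S_G=\Id(F)$. Each polynomial $u-\NF_L(u,G)$ lies in $\Id(F)$, has leading
term $u$, and has its other terms in $N_G=N_H$. So $H$ is $L$-autoreduced. For
$p\in\Id(F)$ we have $\NF_L(p,H)\in\Id(F)\cap N_G=0$. Hence $H$ generates
$\Id(F)$ and is involutive.
\end{proof}

The division into two cases and the confinement of $U$ to a completion are
ideas of~\cite{GB}; see also~\cite{Seiler1}. Here both are read off
from~(\ref{below}).

Our loop differs from the program in~\cite{GB} in two respects. It keeps no
record of the prolongations already treated, and we do not analyze that
optimization. Also, it autoreduces conventionally in case (i), whereas that
program autoreduces involutively in every pass. Revising the basis when a
lower leading monomial appears is an idea of~\cite{GB2}. It spares us the
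study of leading monomials removed and created by involutive autoreduction,
and for a general division we make no claim about termination of the
involutively autoreducing loop. For the two noetherian divisions considered
in~\cite{GB} the proof covers that loop too, and their constructivity need not
be verified.

\begin{corollary}\label{cor_JT}
The conclusion of Theorem~\ref{algorithm} holds for Thomas and Janet
divisions. It remains true if every pass replaces $G$ by the involutive
autoreduction of $G\cup\{h\}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{JT}, every set with distinct leading monomials is
head-autoreduced, and its involutive autoreduction changes no leading
monomial. Thus~(\ref{below}), the growth of $C(U)$ in case (i) and the proof of
correctness hold without~(\ref{invariant}). After the last occurrence of
case~(i), $U$ grows strictly among the divisors of $\lcm(U_0)$.
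\end{proof}

In Sect.8 of~\cite{GB} termination is asserted for continuous noetherian
divisions, but it is deduced from Theorem~4.14 there, which assumes
constructivity. The later account~\cite{Gerdt} lists all three hypotheses.
Continuous divisions that are not constructive are known~\cite{Semenov}. The
following one shows that constructivity cannot be dropped from
Theorem~\ref{algorithm}.

\begin{example}
{\em Let $\R=K[x,y]$. For odd $k\geq1$ put
\[
a_k=x^{k-1}y^k,\qquad b_k=ya_k,\qquad c_k=xa_k,\qquad
W_k=\{\,u\in\M\ :\ u\,|\,c_k\,\}\cup\{b_k\}.
\]
The {\em level} of $U$ is the least odd $k$ with $U\subseteq W_k$. For $u$ in
a set $U$ of level $k$, declare that
\begin{itemize}
\item $x$ is multiplicative if $\deg_x(u)=k$, or if $u=a_k$ and $c_k\notin U$;
\item $y$ is multiplicative if $\deg_y(u)\geq k$ and $u\neq a_k$.
\end{itemize}
For $U=W_k$ the involutive cones partition $\M$. When $c_k$ is absent, $a_k$
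takes over one ray of its cone. So the cones are always disjoint, and (a) and
(b) hold. Condition (c) is clear for two sets of the same level. If
$V\subseteq U$ has a lower level than $U$, its elements have no multiplicative
variables in $U$, so (c) holds again.

The division is noetherian. For nonempty $U$ and an odd $k$ exceeding all
exponents in $U$, the set $W_k\cap C(U)$ contains $c_k$ and is a completion of
$U$. The division is also continuous. Every arrow raises the total degree,
except $x^ky^{k-1}\to a_k$ and $b_k\to c_k$, which preserve it and form no
cycle.

Run the algorithm on $F=\{1\}$. Each pass adjoins one monomial,
and~(\ref{below}) holds because every set is $L$-autoreduced. Suppose the loop
stops at a set $U$ of level $k$. Then $C_L(U)=\M$, so some element has two
multiplicative variables, which means $c_k\in U$. Consider the pass that
adjoined $c_k$. The current set contained a monomial of degree $2k-1$, so its
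level was already $k$. By~(\ref{below}), $a_k$ lay in an involutive cone,
which could only be its own. But then $c_k$ lay in that cone as well, and
reduced to zero. This contradiction shows that the loop never stops.}
\end{example}

\section{Conclusion}
\noindent
Continuity provides a numbering of the generators under which a prolongation
that reduces to zero is a combination of earlier products. The descent of
Lemma~\ref{descent} then gives the involutivity conditions, full and partial,
for every continuous division. The covering of the monomial ideal by
involutive cones, from which the original proof starts, comes out as a
consequence. So do the Gr\"obner property and the
implication~(\ref{below}) that governs the completion. Constructivity and
noetherity are each used once, to keep the leading monomials autoreduced and
inside a finite set.

\end{document}
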